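\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\gen}[1]{\langle{#1}\rangle^+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IFS}{\mathrm{IFS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Robust minimality with two generators]{A short proof of robust minimality\\ with two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Homburg and Nassiri that on
every closed connected manifold there are two diffeomorphisms whose iterated
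function system is $C^1$ robustly minimal. The proof also gives strong
robustness, where the perturbation may change at each step.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about iterated function systems all of whose orbits are dense, and
remain so when the generators are perturbed. Such systems serve as models for
the central dynamics of robustly transitive diffeomorphisms \cite{np,hn}.

Let $M$ be a compact smooth manifold without boundary, of dimension $m\geq1$. We
take $M$ connected; Remark~\ref{r:components} treats the remaining cases. For a
finite family $\F$ of diffeomorphisms of $M$, let $\F^\ell$ be the set of
compositions of $\ell$ members of $\F$, and put
$\gen{\F}=\bigcup_{\ell\geq0}\F^\ell$. The \emph{iterated function system}
$\IFS(\F)$ is the action of this semigroup on $M$. A \emph{branch} is a sequence
$x_0,x_1,\dots$ with $x_t=f_t(x_{t-1})$ and $f_t\in\F$. The system is
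\emph{minimal} if a dense branch starts at every point. It is
\emph{$C^1$ robustly minimal} if $\IFS(\F')$ is minimal for all $\F'$ in a
neighborhood $\U$ of $\F$. Here $\U$ consists of the families obtained by
replacing each member of $\F$ with a $C^1$ nearby diffeomorphism.

Homburg and Nassiri \cite{hn} proved the following.

\begin{maintheorem}\label{thm A}
There are $C^\infty$ diffeomorphisms $f,g$ of $M$ such that $\IFS(\{f,g\})$ is
$C^1$ robustly minimal.
\end{maintheorem}

As they point out, the closing lemma rules out a single generator. Earlier
examples are due to Gorodetski and Ilyashenko \cite{gi} on the circle, and to
Ghane, Homburg and Sarizadeh \cite{ghs} in any dimension with more generators.
An analogue of Theorem~\ref{thm A} for stable ergodicity is proved in
\cite{fnr}.

For applications to skew products, \cite{hn} introduces a stronger property.
Given a sequence of families $\F_1,\F_2,\dots$, call $x_0,x_1,\dots$ a branch of
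this sequence if $x_t=f_t(x_{t-1})$ with $f_t\in\F_t$.\footnote{The definition
in \cite[\S4.1]{hn} is printed with $\F_t\circ\dots\circ\F_1$ in place of
$\F_t$. The branches constructed in the proofs there are the ones defined here.}
Then $\IFS(\F)$ is \emph{$C^1$ strongly robustly minimal} if $\F$ has a
neighborhood $\U$ such that, for every sequence in $\U$, a dense branch starts
at every point. Constant sequences show that the next theorem, also from
\cite{hn}, contains the first.

\begin{maintheorem}\label{thm B}
There are $C^\infty$ diffeomorphisms $f,g$ of $M$ such that $\IFS(\{f,g\})$ is
$C^1$ strongly robustly minimal.
\end{maintheorem}

Our proof of Theorem~\ref{thm B} rests on one identity:
\begin{equation}\label{e:key}
\text{if}\quad g=f^{-n}\circ h,\quad\text{then}\quad
f^{n-j}\circ g\circ f^{j}=f^{-j}\circ h\circ f^{j}
\qquad(1\leq j\leq n).
\end{equation}
So $n$ conjugates of $h$ are positive words in $f$ and $g$, all of length $n+1$.
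Near a nonperiodic point $p$ of $f$ they can be prescribed independently, since
they depend on $h$ near the distinct points $f^j(p)$. For $m\geq2$ we take for
$f$ the time-one map of a gradient flow. Some of the conjugates will be
contractions whose images cover a ball around $p$. Each of the others will
exchange $p$ with a critical point, and this connects the ball with the whole
manifold in both directions of time.

Several ingredients come from earlier work. Contractions whose images cover a
ball are the standard source of local minimality \cite{hut,gi,np,ghs}, and
gradient dynamics is used for the global part in \cite{ghs,hn}. The closest
argument is the first construction of \cite[\S2.2]{hn}, which stores small
translations along a weakly attracting periodic orbit and then composes the
second generator with $f^{-2}$. Storing many maps in disjoint translates of one
set is also a familiar device in transformation groups, see for instance
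\cite{cf}. The induction in Section~\ref{s:strong} is a time-dependent version
of the one in \cite[Lemma~10.2]{bbd} and \cite[Theorem~3.1]{bfms}.

The simplification comes from letting $n$ in \eqref{e:key} be large and not
asking $g$ to be close to $f$ or $f^{-1}$. We then need no periodic orbit, no
weak hyperbolicity and no specially designed pair of affine maps. The Morse
function is arbitrary, and we use neither Morse--Smale theory nor a general
position argument. The equal length of the words reduces strong robustness to a
one-step induction. Beyond elementary facts, the proof uses only the existence
of a Morse function \cite[\S6]{milnor}.

In Section~\ref{s:min} we state a criterion for strong robust minimality and
construct a pair that satisfies it. The criterion is proved in
Section~\ref{s:strong}.

\section{Construction of the generators}\label{s:min}

\subsection{A sufficient condition}

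We write $B_\rho$ for the open ball of radius $\rho$ about $0$ in $\R^m$. The
following is a variant of the criterion in \cite[\S4.2]{hn}.

\begin{proposition}\label{p:criterion}
Let $\F$ be a finite family of diffeomorphisms of $M$, and let $V\subset M$ be
an open set identified with $\R^m$ by a chart. Assume that
\begin{enumerate}
\item[(a)] for some $\ell\geq1$ there are $h_1,\dots,h_k\in\F^\ell$ and
$v_1,\dots,v_k\in\R^m$ with
\[
h_j(x)=\tfrac12x+v_j\ \text{ on }\overline{B_3},
\qquad
\overline{B_1}\subset h_1(B_1)\cup\dots\cup h_k(B_1);
\]
\item[(b)] for every $x\in M$ there are $u,w\in\gen{\F}$ with $u(x)\in B_1$ and
$x\in w(B_1)$.
\end{enumerate}
Then $\IFS(\F)$ is $C^1$ strongly robustly minimal.
\end{proposition}

We also recall the usual homogeneity lemma (see \cite{mv}), with its proof.

\begin{lemma}\label{l:points}
Let $N$ be a connected manifold without boundary, $\dim N\geq2$, and let
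$(a_1,\dots,a_s)$ and $(b_1,\dots,b_s)$ each be a list of distinct points of
$N$. Then some compactly supported $C^\infty$ diffeomorphism of $N$ maps $a_i$
to $b_i$ for all $i$.
\end{lemma}

\begin{proof}
Flows of constant vector fields, cut off in a chart, move a point to any nearby
point. So the group of compactly supported diffeomorphisms has open orbits, and
connectedness gives the case $s=1$. Suppose that $\sigma(a_i)=b_i$ for $i<s$.
Then $\sigma(a_s)$ and $b_s$ lie in $N\setminus\{b_1,\dots,b_{s-1}\}$, which is
connected because $\dim N\geq2$. Apply the case $s=1$ to this manifold and
compose with $\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{thm A} and \ref{thm B}}

We construct $\F=\{f,g\}$ satisfying (a) and (b), in three steps.

\medskip
\noindent{\bf Step 1.} (first generator)
We choose a diffeomorphism $f$, a nonperiodic point $p$, and distinct fixed
points $c_1,\dots,c_r$ such that
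\begin{itemize}
\item[$(*)$] every forward orbit and every backward orbit of $f$ accumulates at
one of the points $p,c_1,\dots,c_r$.
\end{itemize}
If $m=1$, then $M$ is a circle. Take an irrational rotation, any point $p$, and
$r=0$.

If $m\geq2$, take a smooth function $\varphi\colon M\to\R$ with finitely many
critical points $c_1,\dots,c_r$, for instance a Morse function. Let $f$ be the
time-one map of its gradient flow for some Riemannian metric. Then $f$ fixes
each $c_i$, and $\varphi(f(y))>\varphi(y)$ at all other points. So any
noncritical point $p$ is nonperiodic. Along an orbit $\varphi$ is monotone and
bounded. Hence an accumulation point $y$ of a forward or backward orbit
satisfies $\varphi(f(y))=\varphi(y)$ and is critical. This proves $(*)$.

\medskip
\noindent{\bf Step 2.} (second generator)
Cover $\overline{B_1}\subset\R^m$ by open balls of radius $\frac12$ with centers
$v_1,\dots,v_k\in\overline{B_1}$. Let $\beta$ be a smooth compactly supported
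function on $\R^m$ equal to $1$ on $\overline{B_3}$, and let $\psi_j$ be the
time-$\ln2$ map of the vector field $\beta(x)(2v_j-x)$. Trajectories starting in
$\overline{B_3}$ move straight towards $2v_j$ and stay in that ball. So $\psi_j$
is a compactly supported diffeomorphism of $\R^m$ with
\[
\psi_j(x)=\tfrac12x+v_j\quad\text{on }\overline{B_3}.
\]

Put $n=k+r$ and $p_j=f^j(p)$. The points $p_1,\dots,p_n,c_1,\dots,c_r$ are
distinct. Lemma~\ref{l:points}, applied to $M\setminus\{p_1,\dots,p_k\}$, gives
a diffeomorphism $\sigma$ of $M$ that is the identity near $p_1,\dots,p_k$ and
exchanges $p_{k+i}$ with $c_i$ for $1\leq i\leq r$. When $m=1$ there is nothing
to exchange, and we take $\sigma=\mathrm{Id}$.

Choose a chart $V\cong\R^m$ with $p=0$, with $V$ so small that the sets
$f(V),\dots,f^k(V)$ are disjoint from each other and from the support of
$\sigma$. Define
\[
h=\begin{cases}
f^j\circ\psi_j\circ f^{-j}&\text{on }f^j(V),\quad 1\leq j\leq k,\\
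\sigma&\text{elsewhere,}
\end{cases}
\qquad\qquad g=f^{-n}\circ h .
\]
The map $h$ is a composition of $k+1$ smooth diffeomorphisms of $M$ with
disjoint supports, so $h$ and $g$ are smooth diffeomorphisms. By \eqref{e:key},
\[
h_j:=f^{-j}\circ h\circ f^j\in\F^{n+1}\qquad(1\leq j\leq n).
\]
For $j\leq k$ we have $h_j=\psi_j$ on $V$, and $h_j(B_1)$ is the ball of radius
$\frac12$ about $v_j$. Thus (a) holds with $\ell=n+1$.

\medskip
\noindent{\bf Step 3.} (globalization)
Since $h$ exchanges $f^{k+i}(p)$ with $c_i=f^{k+i}(c_i)$, the conjugate
$h_{k+i}$ exchanges $p$ with $c_i$. Therefore $h_{k+i}^{-1}(B_1)$ and
$h_{k+i}(B_1)$ are both neighborhoods of $c_i$, while $B_1$ is a neighborhood of
$p$.

Let $x\in M$. By $(*)$, some $f^t(x)$ with $t\geq0$ lies in $B_1$ or in a set
$h_{k+i}^{-1}(B_1)$. Take $u=f^t$ or $u=h_{k+i}\circ f^t$ accordingly. Likewise
some $f^{-t}(x)$ with $t\geq0$ lies in $B_1$ or in a set $h_{k+i}(B_1)$. Take
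$w=f^t$ or $w=f^t\circ h_{k+i}$. This gives (b), and
Proposition~\ref{p:criterion} yields both theorems. \qed

\begin{remark}\label{r:components}
Diffeomorphisms permute components, so a disconnected manifold can carry a
minimal system only if it has the form $M\times\Z/q\Z$ with $M$ connected. The
proof covers this case too. Replace $f$ by $(x,a)\mapsto(f(x),a+1)$ and place
$p,c_1,\dots,c_r$ in $M\times\{0\}$. Property $(*)$ persists, because it holds
for the $q$th power of the original map. Let $\sigma$ exchange $f^{k+i}(p)$ with
$f^{k+i}(c_i)$. These two points lie in the same component, so
Lemma~\ref{l:points} can be applied in each component. The rest is unchanged. In
dimension zero a cyclic permutation suffices.
\end{remark}

\section{Strong robust minimality}\label{s:strong}

In this section we prove Proposition~\ref{p:criterion}. We denote by $|\cdot|$
the Euclidean norm on $V\cong\R^m$ and by $d$ a Riemannian distance on $M$.

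\subsection{Choice of the neighborhood}

By (b) and compactness, there are finitely many $u_i,w_i\in\gen{\F}$ with
$M=\bigcup_iu_i^{-1}(B_1)=\bigcup_iw_i(B_1)$. Write each $h_j$, $u_i$, $w_i$
once and for all as a word in $\F$, using exactly $\ell$ letters for $h_j$.
Given a neighborhood $\U$ of $\F$, a \emph{perturbation} $\tilde w$ of a word
$w$ is obtained by replacing each letter with the corresponding member of some
family in $\U$. Different positions may use different families.

Composition and inversion are continuous in the $C^1$ topology, and we have only
finitely many words. So there are $\U$ and $\Lambda>0$ such that, for every
choice of perturbations,
\begin{enumerate}
\item $\tilde h_j(B_3)\subset V$ and
$|\tilde h_j(x)-\tilde h_j(y)|\leq\frac23|x-y|$ for $x,y\in B_3$;
\item $d(\tilde w_i(x),\tilde w_i(y))\leq\Lambda|x-y|$ for $x,y\in B_3$;
\item $\overline{B_1}\subset\bigcup_j\tilde h_j(B_1)$ and
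$M=\bigcup_i\tilde u_i^{-1}(B_1)=\bigcup_i\tilde w_i(B_1)$.
\end{enumerate}
Indeed, (1) and (2) follow from the mean value inequality on the compact convex
set $\overline{B_3}$. For (3), a compact set covered by finitely many open sets
$\phi_i(B_1)$ is a union of compact sets $K_i$ with
$\phi_i^{-1}(K_i)\subset B_1$, and these inclusions persist when the
diffeomorphisms $\phi_i$ are perturbed.

\subsection{End of proof of Proposition \ref{p:criterion}}

Take a sequence $\F_1,\F_2,\dots$ in $\U$, a point $x\in M$ and a nonempty open
set $O$. It is enough to find a finite branch of positive length from $x$ to
$O$. Every tail of the sequence is again a sequence in $\U$, so we can then
visit the members of a countable base one after another and obtain a dense
branch.

For a word $w$, let $w^{[t]}$ be the perturbation whose letters, in the order in
which they are applied, come from $\F_{t+1},\F_{t+2},\dots$. Applying $w^{[t]}$
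prolongs any branch of length $t$. By (3), some $u_i^{[0]}$ maps $x$ into $B_1$.
After passing to a tail, we may therefore assume that $x\in B_1$.

Let $X_s$ be the set of endpoints of branches of length $s\ell$ starting at $x$.
We claim that for all $s\geq0$,
\begin{equation}\label{e:dense}
\text{for each }y\in B_1\text{ there is }x'\in X_s\cap B_3\text{ with }
|x'-y|\leq2\left(\tfrac23\right)^s.
\end{equation}
For $s=0$ take $x'=x$. Assume \eqref{e:dense} for $s$, and let $y\in B_1$. By
(3), $y=h_j^{[s\ell]}(y_0)$ for some $j$ and some $y_0\in B_1$. Let $x_0$ be the
point that \eqref{e:dense} provides for $y_0$. Then $x'=h_j^{[s\ell]}(x_0)$ lies
in $X_{s+1}$. By (1) it lies in $V$ and $|x'-y|\leq2(\frac23)^{s+1}$; in
particular $x'\in B_3$. This proves the claim.

Finally, fix $z\in O$ and take $s\geq1$ so large that $O$ contains all points
within distance $2\Lambda(\frac23)^s$ of $z$. By (3), $z=w_i^{[s\ell]}(y)$ for
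some $i$ and some $y\in B_1$. With $x'$ as in \eqref{e:dense}, the point
$w_i^{[s\ell]}(x')$ is the endpoint of a branch starting at $x$, and by (2) it
lies in $O$. \qed

\end{document}
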